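\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,array}
\usepackage[margin=2.8cm]{geometry}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{corr}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{prob}{Problem}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\calP}{\mathcal P}

\title{The sharp form of Cohn's irreducibility criterion in base two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $M(b)$ be the largest integer such that every nonconstant polynomial with coefficients in $\{0,1,\ldots,M(b)\}$ and a prime value at $b$ is irreducible. Cole, Dunn, and Filaseta determined $M(b)$ for $3\leq b\leq 20$, but left three possibilities for $M(2)$, namely $7$, $8$, and $9$. We prove that $M(2)=9$. More generally, a nonzero polynomial $f$ with coefficients in $\{0,1,\ldots,9\}$ has no more irreducible factors than $f(2)$ has prime factors, both counted with multiplicity. The proof combines a zero-free region with a finite invariant set for a linear recurrence, and it can be checked by hand.
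\end{abstract}

\tableofcontents

\section{Introduction}

A theorem of Cohn \cite[Part VIII, Problem 128]{PS} says that if $a_n\cdots a_1a_0$ is the decimal expansion of a prime, then
\[
f(x)=a_nx^n+\cdots+a_1x+a_0
\]
is irreducible. Brillhart, Filaseta, and Odlyzko \cite{BFO} proved the same statement in every base $b\geq2$; see also \cite{Murty}.

The coefficients need not be digits. For $b\geq 2$, let $M(b)$ be the largest integer $M$ with the following property: every nonconstant $f$ with coefficients in $\{0,1,\ldots,M\}$ and with $f(b)$ prime is irreducible in $\Z[x]$. In 1988, Filaseta \cite{F88} showed that $M(10)\geq10^{30}$. Filaseta and Gross \cite{FG} later found $M(10)$ exactly, and Cole, Dunn, and Filaseta \cite{CDF} found $M(b)$ for all $3\leq b\leq20$. Some of these values appear in Table \ref{table:known}.

\begin{table}[ht]
\[
\begin{array}{c|l}
b & M(b)\\ \hline
3 & 3795\\
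4 & 8925840\\
10 & 49598666989151226098104244512918
\end{array}
\]
\caption{\small Some values of $M(b)$, from \cite{CDF,FG}.}
\label{table:known}
\end{table}

The smallest base was left open. It is proved in \cite{CDF} that $M(2)\geq7$, and an example given there shows that $M(2)\leq9$. That example has degree $15$ and is a multiple of
\[
\Phi(x):=x^2-3x+3,
\]
which satisfies $\Phi(2)=1$. A shorter example of the same kind is
\begin{equation}\label{eqn:example}
\begin{split}
&x^{10}+8x^5+9x^4+10x^3+7x^2+9x+3\\
&\qquad=\Phi(x)\,(x^8+3x^7+6x^6+9x^5+9x^4+8x^3+6x^2+4x+1),
\end{split}
\end{equation}
whose value at $2$ is the prime $1553$. We know of no later improvement of either bound.

\begin{prob}\label{prob:main}
Is $M(2)$ equal to $7$, $8$, or $9$?
\end{prob}

We solve Problem \ref{prob:main} by describing the factors that the value at $2$ fails to detect. Write $\calP_M$ for the set of nonzero polynomials with coefficients in $\{0,1,\ldots,M\}$.

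\begin{thm}\label{thm:factor}
Let $f\in\calP_{10}$, and let $g\in\Z[x]$ be a nonconstant irreducible factor of $f$ with $|g(2)|=1$. Then $g=\pm\Phi$.
\end{thm}

The set $\calP_9$ does contain multiples of $\Phi$, such as $x^9+8x^4+9x^3+9x^2+9x+9$. However, all of them have a second factor in common.

\begin{thm}\label{thm:multiples}
If $f\in\calP_9$ is divisible by $\Phi$, then $f(x)=(x^5-x^4+9)N(x)$ for some $N\in\calP_1$. In particular, $25$ divides $f(2)$.
\end{thm}

The overall plan is that of \cite{FG,CDF}. From those papers we take the use of a rational function built from shifted cyclotomic polynomials to identify a factor with value $\pm1$. We also follow them in studying the cofactor through a linear recurrence, which in larger bases forces the extremal cofactors to split into blocks. Two estimates make the plan work in base two. The first is a zero-free criterion (Proposition \ref{prop:criterion}) that remains accurate for zeros of small modulus. The second is a finite invariant set for the recurrence (Lemma \ref{lemma:invariant}).

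Together, the two theorems answer Problem \ref{prob:main} in a stronger form. Let $\Omega(n)$ be the number of prime factors of $n$, counted with multiplicity.

\begin{corr}\label{cor:main}
Every $f\in\calP_9$ has at most $\Omega(f(2))$ nonconstant irreducible factors, counted with multiplicity. Consequently $M(2)=9$.
\end{corr}

\section{Polynomial Preliminaries}

\paragraph{Notation.}
For real $t$, put $t_+:=\max(t,0)$ and $t_-:=\max(-t,0)$. We write complex numbers as $z=\xi+i\eta=re^{i\theta}$. The zeros of $\Phi$ are $\omega:=\frac12(3+i\sqrt3)$ and $\overline\omega$. We also set
\[
C(x):=x^3+2x^2+3x+3,
\]
so that
\begin{equation}\label{eqn:quintic}
\Phi(x)C(x)=x^5-x^4+9\quad\text{and}\quad C(2)=25.
\end{equation}
The monic cubic $C$ has no integer zero, so it is irreducible.

We will often use the fact that every element of $\calP_M$ is positive on $(0,\infty)$. In particular, none of its factors vanishes at $1$ or at $2$.

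We first deduce the corollary from the two theorems.

\begin{proof}[Proof (Corollary \ref{cor:main})]
Let $f\in\calP_9$, and suppose first that $\Phi\nmid f$. Write $f=c\,g_1\cdots g_k$, where $c\in\Z$ and each $g_i\in\Z[x]$ is nonconstant and irreducible. By Theorem \ref{thm:factor}, $|g_i(2)|\geq2$ for every $i$. Hence $k\leq\Omega(f(2))$.

Now suppose $\Phi\mid f$. By Theorem \ref{thm:multiples}, $f=\Phi CN$ with $N\in\calP_1$. The lowest nonzero coefficient of $N$ is not a multiple of $3$, so $\Phi\nmid N$. By the first case, $N$ has at most $\Omega(N(2))$ nonconstant irreducible factors. The number of such factors of $f$ is therefore at most
\[
2+\Omega(N(2))=\Omega(25N(2))=\Omega(f(2)).
\]

Finally, let $f\in\calP_9$ be nonconstant with $f(2)$ prime. We have shown that $f=cg$, where $c$ is a positive integer and $g$ is nonconstant and irreducible. The coefficients of $g$ are nonnegative, so $g(2)\geq2$ and $c=1$. Thus $M(2)\geq9$, and \eqref{eqn:example} gives $M(2)\leq9$.
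\end{proof}

\section{Multiples of $\Phi$ and an Invariant Set}

In this section, $f=\sum a_jx^j\in\calP_9$ is divisible by $\Phi$. Since $\Phi$ is monic, the quotient $h=f/\Phi=\sum h_jx^j$ has integer coefficients. Extend both coefficient sequences to all $j\in\Z$ by zeros. Then
\begin{equation}\label{eqn:recurrence}
0\leq 3h_{j+1}-3h_j+h_{j-1}=a_{j+1}\leq9\quad\text{for all }j\in\Z.
\end{equation}
We read this recurrence twice. Going upward in $j$ confines consecutive coefficients to a finite set. Going downward then leaves almost no freedom.

Define $\ell$ and $\mu$ on $\{0,\ldots,9\}$ by Table \ref{table:lmu}.

\begin{table}[ht]
\[
\begin{array}{c|cccccccccc}
u&0&1&2&3&4&5&6&7&8&9\\ \hline
\ell(u)&0&0&1&1&2&3&3&4&5&6\\
\mu(u)&1&3&4&6&7&8&9&9&9&9
\end{array}
\]
\caption{\small The functions $\ell$ and $\mu$.}
\label{table:lmu}
\end{table}

The table shows that, for $u,v\in\{0,\ldots,9\}$,
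\begin{equation}\label{eqn:lmu}
\ell(v)\leq u\iff v\leq\mu(u),\qquad\text{and}\qquad \ell(u)=u-\lfloor\mu(u)/3\rfloor.
\end{equation}
By the first of these facts, the following two descriptions give the same set:
\begin{align*}
V&:=\{(v,u)\in\{0,\ldots,9\}^2:\ \ell(v)\leq u\leq9-\ell(9-v)\}\\
&\phantom{:}=\{(v,u)\in\{0,\ldots,9\}^2:\ 9-\mu(9-u)\leq v\leq\mu(u)\}.
\end{align*}

\begin{lemma}\label{lemma:invariant}
For every $j\in\Z$, we have $(h_{j-1},h_j)\in V$.
\end{lemma}

\begin{proof}
For $j<0$ the pair is $(0,0)\in V$. Suppose $(v,u)=(h_{j-1},h_j)\in V$, and let $t=h_{j+1}$. By \eqref{eqn:recurrence}, $t\geq u-v/3$. Since $t$ is an integer and $v\leq\mu(u)$, \eqref{eqn:lmu} gives
\[
t\geq u-\lfloor v/3\rfloor\geq u-\lfloor\mu(u)/3\rfloor=\ell(u).
\]
Both $V$ and the condition $0\leq3t-3u+v\leq9$ are unchanged when $t,u,v$ are replaced by $9-t,9-u,9-v$. The same argument therefore gives $9-t\geq\ell(9-u)$. Hence $(u,t)\in V$, and the lemma follows by induction.
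\end{proof}

\begin{proof}[Proof (Theorem \ref{thm:multiples})]
Suppose that $h_{j+1}=u$ and $h_j=v$. By \eqref{eqn:recurrence} and Lemma \ref{lemma:invariant}, the next coefficient $h_{j-1}$ lies in both of the intervals
\[
I:=[\,3(v-u),\ 3(v-u)+9\,]\quad\text{and}\quad J:=[\,9-\mu(9-v),\ \mu(v)\,].
\]
For large $j$ we have $u=v=0$. Table \ref{table:walk} follows every possibility from there.

\begin{table}[ht]
\[
\begin{array}{cc|c|c|c}
h_{j+1}&h_j&I&J&h_{j-1}\\ \hline
0&0&[0,9]&[0,1]&0\text{ or }1\\
0&1&[3,12]&[0,3]&3\\
1&3&[6,15]&[0,6]&6\\
3&6&[9,18]&[3,9]&9\\
6&9&[9,18]&[8,9]&9\\
9&9&[0,9]&[8,9]&8\text{ or }9\\
9&8&[-3,6]&[6,9]&6\\
8&6&[-6,3]&[3,9]&3\\
6&3&[-9,0]&[0,6]&0\\
3&0&[-9,0]&[0,1]&0
\end{array}
\]
\caption{\small The coefficients of $h$, read from the top.}
\label{table:walk}
\end{table}

Since $h_j=0$ for $j<0$, the coefficients of $h$, read from the top, consist of complete blocks
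\[
1,\ 3,\ 6,\ \underbrace{9,\ \ldots,\ 9}_{k},\ 8,\ 6,\ 3\qquad(k\geq2)
\]
separated by zeros. If the final $3$ of such a block is the coefficient of $x^e$, then the block contributes
\[
C(x)\,(x^e+x^{e+1}+\cdots+x^{e+k+2})
\]
to $h$. Different blocks give disjoint ranges $e,\ldots,e+k+2$. Thus $h=CN$ with $N\in\calP_1$, and \eqref{eqn:quintic} finishes the proof.
\end{proof}

\section{Inequalities for Complex Zeros}

We next restrict the zeros of polynomials in $\calP_{10}$. The first subsection works for an arbitrary bound on the coefficients, and the second specializes to the bound $10$.

\subsection{Bounding a Damped Sine Series}

For $z=re^{i\theta}$ with $r>1$, define
\[
S_\pm(z):=\sum_{j\geq1}r^{-j}(\sin j\theta)_\pm.
\]
Summing a geometric series gives
\begin{equation}\label{eqn:difference}
S_+(z)-S_-(z)=\Im\frac1{\overline z-1}=\frac{\Im z}{|z-1|^2}.
\end{equation}
To bound $S_+$, we compare $S_-$ with a shifted copy of $S_+$.

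\begin{lemma}\label{lemma:sine}
Suppose $\Re z\geq1$ and $0<\theta<\frac\pi2$. If $m$ is a positive integer with $m\theta\leq\pi$, then
\[
(1-r^{-m})\,S_+(z)\leq\frac{\Im z}{|z-1|^2}.
\]
\end{lemma}

\begin{proof}
Let $L=\lfloor\pi/\theta\rfloor\geq m$ and $\varphi=\pi-L\theta\in[0,\theta)$. The numbers
\[
\alpha:=\frac{\sin(\theta-\varphi)}{\sin\theta}\quad\text{and}\quad\beta:=\frac{\sin\varphi}{\sin\theta}
\]
are nonnegative and satisfy $\alpha+\beta\cos\theta=\cos\varphi$. It follows that, for every $k\geq1$,
\[
-\sin\big((L+k)\theta\big)=\sin(k\theta-\varphi)=\alpha\sin k\theta+\beta\sin\big((k-1)\theta\big).
\]
Take positive parts, multiply by $r^{-L-k}$, and sum over $k$. Because $\sin j\theta\geq0$ for $1\leq j\leq L$, we obtain
\[
S_-(z)\leq r^{-L}\Big(\alpha+\frac\beta r\Big)S_+(z).
\]
The hypothesis $\Re z\geq1$ says that $1/r\leq\cos\theta$, so $\alpha+\beta/r\leq\cos\varphi\leq1$. Hence $S_-(z)\leq r^{-m}S_+(z)$, and the lemma follows from \eqref{eqn:difference}.
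\end{proof}

The next proof takes the imaginary part of a suitably rotated value of $f$, a device that goes back to \cite{F88}.

\begin{prop}\label{prop:criterion}
Let $z$ and $m$ be as in Lemma \ref{lemma:sine}. If $z$ is a zero of some $f\in\calP_M$, then
\begin{equation}\label{eqn:criterion}
|z-1|^2\,\frac{\Im (z^m)}{\Im z}\,\big(1-|z|^{-m}\big)\leq M.
\end{equation}
\end{prop}

\begin{proof}
Write $f=\sum_{j=0}^na_jx^j$ with $a_n\geq1$. We have $\Im(z^j)\geq0$ for $0\leq j\leq m$, and $\Im(z^{-j})=-r^{-j}\sin j\theta$ for $j\geq1$. Therefore
\[
0=\Im\big(z^{m-n}f(z)\big)=\sum_{k=0}^na_{n-k}\Im(z^{m-k})\geq\Im(z^m)-MS_+(z).
\]
Now apply Lemma \ref{lemma:sine}.
\end{proof}

\subsection{A Zero-Free Region for $\calP_{10}$}

\begin{prop}\label{prop:region}
Let $z=\xi+i\eta$ be a zero of some $f\in\calP_{10}$ with $\xi>0$, and put $T=\eta^2/\xi^2$. Then:
\begin{enumerate}
\item[(a)] $\xi<1.44$ if $T\leq\frac18$;
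\item[(b)] $\xi<1.5$ if $T\leq\frac15$;
\item[(c)] $\xi<1.6$ in all cases.
\end{enumerate}
\end{prop}

\begin{proof}
There are no positive real zeros, so by conjugation we may assume $\eta>0$. Then $0<\theta<\frac\pi2$ and $T=\tan^2\theta$. The Binomial Theorem gives $\Im(z^m)/\Im z=\xi^{m-1}p_m(T)$, where
\[
p_m(T):=\sum_{k\geq0}(-1)^k\binom m{2k+1}T^k.
\]
We need the cases
\[
p_2=2,\quad p_3=3-T,\quad p_4=4-4T,\quad p_6=6-20T+6T^2,\quad p_7=7-35T+21T^2-T^3.
\]
The left side of \eqref{eqn:criterion} equals $K_m(\xi,T)(1-|z|^{-m})$, where
\[
K_m(\xi,T):=\big((\xi-1)^2+\xi^2T\big)\,\xi^{m-1}p_m(T)\quad\text{and}\quad|z|^2=\xi^2(1+T).
\]

Each row of Table \ref{table:region} specifies an interval from $T_0$ to $T_1$, a number $\xi_0$, and an integer $m$. We claim that no zero has $T$ in this interval and $\xi\geq\xi_0$. The five claims together imply the proposition.

\begin{table}[ht]
\[
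\def\arraystretch{1.25}
\begin{array}{cc|cc|cc|c}
T_0&T_1&\xi_0&m&K_m(\xi_0,T_0)&K_m(\xi_0,T_1)&\big(\xi_0^2(1+T_0)\big)^{m/2}\\ \hline
0&1/8&1.44&7&>12.0&>11.9&>12\\
1/8&1/5&1.5&6&>14.4&>11.9&>11\\
1/5&3/5&1.6&4&>11.4&>12.4&>9\\
3/5&3/2&1.6&3&>11.6&>16.1&>8\\
3/2&\infty&1.6&2&>13.4&\infty&>6
\end{array}
\]
\caption{\small The evaluations used in Proposition \ref{prop:region}.}
\label{table:region}
\end{table}

In each row $m\theta<\pi$. This is clear for $m=2$, and for the other rows it follows from
\[
\tan^2\tfrac\pi7>\tfrac18,\qquad\tan^2\tfrac\pi6=\tfrac13,\qquad\tan^2\tfrac\pi4=1,\qquad\tan^2\tfrac\pi3=3.
\]
Thus $p_m(T)>0$ throughout the interval, and $K_m(\xi,T)\geq K_m(\xi_0,T)$ whenever $\xi\geq\xi_0$.

The polynomial $p_m$ has degree $\lfloor(m-1)/2\rfloor$ and vanishes at $\tan^2(k\pi/m)$ for $1\leq k<m/2$, so all of its zeros are real. On the interval in question, $K_m(\xi_0,T)$ is therefore a product of positive affine functions of $T$. Its logarithm is concave, so in the first four rows its minimum is attained at an endpoint. In the last row it is increasing, and the minimum is at $T_0$.

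The last column of the table is a lower bound for $|z|^m$. Hence, in the five rows respectively, the left side of \eqref{eqn:criterion} exceeds
\[
11.9\cdot\tfrac{11}{12},\qquad11.9\cdot\tfrac{10}{11},\qquad11.4\cdot\tfrac89,\qquad11.6\cdot\tfrac78,\qquad13.4\cdot\tfrac56.
\]
Each of these numbers is greater than $10$, so Proposition \ref{prop:criterion} proves the claims.
\end{proof}

\section{Proof of Theorem \ref{thm:factor}}

The zeros of polynomials in $\calP_{10}$ need not lie in the half-plane $\{\Re z<\frac32\}$, as \eqref{eqn:example} shows. So we cannot simply compare $|z-1|$ with $|z-2|$, as the classical proof of Cohn's theorem would. We use instead the function
\[
R(z):=\frac{(z-1)^4\,\Phi(z)}{(z-2)^6}.
\]

\begin{prop}\label{prop:R}
If $z$ is a zero of some $f\in\calP_{10}$, then $|R(z)|<1$.
\end{prop}

\begin{proof}
Put $X:=\xi-\frac32$ and $P:=|z-\frac32|^2+\frac14=X^2+\eta^2+\frac14$. Since $\Phi(z)=(z-\frac32)^2+\frac34$, direct expansion gives
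\[
A:=|z-1|^2=P+X,\qquad B:=|z-2|^2=P-X,\qquad|\Phi(z)|^2=(P-1)^2+3X^2.
\]
Here $B>0$ because $f(2)\neq0$, and $|R(z)|=A^2|\Phi(z)|/B^3$. We distinguish four cases.

\begin{itemize}
\item $\boldsymbol{X<0,\ P\geq\frac12{:}}$ Let $\delta=-X$. We have $|P-1|\leq P$, and $\delta\leq P$ because $A\geq0$. Hence
\[
|\Phi(z)|^2\leq P^2+3\delta^2\leq(P+\delta)^2=B^2.
\]
Since $A<B$, it follows that $|R(z)|<1$.

\item $\boldsymbol{X<0,\ P<\frac12{:}}$ Again let $\delta=-X$. Now $|z-\frac32|<\frac12$, so $\delta<\frac12$ and $|\sin\theta|<\frac13$. Thus $\eta^2/\xi^2<\frac18$, and Proposition \ref{prop:region}(a) gives $\delta>0.06$. From $0<1-P\leq\frac34-\delta^2$ we get
\[
|\Phi(z)|^2\leq\big(\tfrac34-\delta^2\big)^2+3\delta^2=\big(\tfrac34+\delta^2\big)^2.
\]
The numbers $A/2$, $A/2$, and $2\delta$ have sum $B$, so the AM--GM inequality gives $A^2/B^3\leq2/(27\delta)$. Therefore
\[
|R(z)|\leq\frac2{27}\Big(\frac3{4\delta}+\delta\Big)<\frac2{27}\Big(\frac{25}2+\frac12\Big)=\frac{26}{27}.
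\]

\item $\boldsymbol{X\geq0,\ P\leq1{:}}$ Parts (b) and (c) of Proposition \ref{prop:region} give $\eta^2>\xi^2/5$ and $X<0.1$. Hence
\[
P>\tfrac14+\tfrac15\big(\tfrac32+X\big)^2\geq0.7+0.6X.
\]
It follows that $B>0.7-0.4X>0.66$, and so $A/B=1+2X/B<\frac43$. Moreover,
\[
|\Phi(z)|^2\leq(0.3-0.6X)^2+3X^2=0.09-X(0.36-3.36X)\leq0.09.
\]
Thus $|R(z)|<\frac{16}9\cdot\frac{0.3}{0.66}=\frac{80}{99}$.

\item $\boldsymbol{X\geq0,\ P>1{:}}$ Once more $X<0.1$, so $(5+\sqrt3)X<1$ and
\[
|\Phi(z)|\leq P-1+\sqrt3X<P-5X.
\]
By the AM--GM inequality,
\[
A^2|\Phi(z)|<(P+X)^2(P-5X)\leq(P-X)^3=B^3.
\]
\end{itemize}
In every case $|R(z)|<1$.
\end{proof}

\begin{proof}[Proof (Theorem \ref{thm:factor})]
Write $g(x)=c\prod_{i=1}^d(x-z_i)$, where $d\geq1$. Then
\[
\prod_{i=1}^d|z_i-1|=\frac{|g(1)|}{|c|},\qquad\prod_{i=1}^d|\Phi(z_i)|=\frac{|g(\omega)|^2}{|c|^2},\qquad\prod_{i=1}^d|z_i-2|=\frac1{|c|}.
\]
Each $z_i$ is a zero of $f$. The powers of $c$ cancel, and Proposition \ref{prop:R} yields
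\[
|g(1)|^4\,|g(\omega)|^2=\prod_{i=1}^d|R(z_i)|<1.
\]
The number $g(1)$ is a nonzero integer. The number $|g(\omega)|^2$ is the norm of an element of $\Z[\omega]$, so it is a nonnegative integer. We conclude that $g(\omega)=0$. Hence $\Phi$ divides $g$, and since $g$ is irreducible, $g=\pm\Phi$.
\end{proof}

\section{Comments and Future Work}

Theorem \ref{thm:factor} also describes how the criterion first fails. If $f\in\calP_{10}$ is reducible and $f(2)$ is prime, then some nonconstant irreducible factor has value $\pm1$ at $2$, so $f$ is a multiple of $\Phi$.

For larger bases, \cite{FG,CDF} also determine a second threshold, up to which a single quadratic accounts for every reducible example. We have shown that in base two this threshold is at least $10$, but we have not determined it. The polynomials
\[
2x^2-6x+5,\qquad x^2-4x+5,\qquad x^3-3x^2+2x+1
\]
all take the value $1$ at $2$ and have no nonnegative real zero, so they are natural candidates for the next exceptional factor. Proposition \ref{prop:criterion} holds for every $M$, but the function $R$ cannot exclude any of these three. Deciding which factor appears first will probably require constraints on several zeros of the same polynomial at once.

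It would also be interesting to know whether $\calP_{10}$ contains infinitely many reducible polynomials with a prime value at $2$.

\end{document}
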